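\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\nz}{\smallsetminus\{0\}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Stable and unstable compositions of convex cocompact representations}
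\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weisman proved that a relatively hyperbolic convex cocompact subgroup of $\PGL(d,\R)$ is extended geometrically finite (EGF). When the peripheral subgroups are virtually abelian, he proved the same for its symmetric powers and their small deformations. We show that the composition with any irreducible representation of highest weight $a\omega_1+b\omega_{d-1}$ is EGF, for arbitrary peripheral subgroups. Small deformations remain EGF if the peripheral subgroups are virtually abelian, and with no such hypothesis for the standard, dual and adjoint representations. For $d\ge5$, each of these lists of representations is complete. In particular, the symmetric square of a convex cocompact group can be a limit of non-discrete representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

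\subsection{Overview}

Anosov representations survive two basic operations: small deformation, and composition with a suitable linear representation of the ambient group \cite{GW}. The projectively convex cocompact groups of Danciger--Gu\'eritaud--Kassel, which need not be hyperbolic, survive the first operation \cite{DGK17}. They are not expected to survive the second. Weisman's \emph{extended geometrically finite} (EGF) representations \cite{Wei22} give a setting in which the two operations can be combined. Throughout, $V$ is a real vector space of dimension $d\ge3$.

\begin{theorem}[{\cite[Theorems 1.2, 1.7 and 1.8]{Wei23}}]\label{thm:old}
Let $\Gamma\subset\PGL(V)$ be convex cocompact and hyperbolic relative to a collection of subgroups $\mc H$. Then the inclusion of $\Gamma$ is EGF. If every $H\in\mc H$ is virtually abelian, then the representation of $\Gamma$ on $\Sym^kV$ is EGF for every $k\ge1$, and so are all of its small deformations.
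\end{theorem}

It is natural to ask whether the hypothesis on $\mc H$ is needed, and which representations can replace $\Sym^k$. We answer both questions.

\subsection{Results}

For integers $a,b\ge0$, not both zero, let $\tau_{a,b}$ be the irreducible representation of $\SL(V)$ with highest weight $a\omega_1+b\omega_{d-1}$, and let $W_{a,b}$ be its underlying space. So $\tau_{k,0}$ is the $k$th symmetric power, $\tau_{0,1}$ is the dual representation, and $\tau_{1,1}$ is the adjoint representation. Relatively hyperbolic groups are assumed to be non-elementary, and $\mc H$ may be empty.

\subsubsection{Extended geometric finiteness}

For the EGF property itself, no hypothesis on $\mc H$ is needed.

\begin{theorem}\label{thm:egf}
Let $\Gamma\subset\PGL(V)$ be convex cocompact and hyperbolic relative to $\mc H$. Then $\tau_{a,b}|_\Gamma$ is EGF for all $a,b$.
\end{theorem}

\subsubsection{Stability}

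We review peripheral stability in Section~\ref{sec:review}.

\begin{theorem}\label{thm:stable}
In the setting of Theorem~\ref{thm:egf}, suppose that either
\begin{enumerate}
\item every $H\in\mc H$ is virtually abelian, or
\item $a\le1$ and $b\le1$.
\end{enumerate}
Then the whole space $\Hom(\Gamma,\PGL(W_{a,b}))$ is peripherally stable at $\tau_{a,b}|_\Gamma$, for a suitable boundary extension. In particular, a neighborhood of $\tau_{a,b}|_\Gamma$ consists of EGF representations.
\end{theorem}

Case (1) follows Weisman's analysis of weights. Case (2) needs a different method, since there is no classification of the possible peripheral subgroups. This method does not use relative hyperbolicity, and it also gives the following.

\begin{theorem}\label{thm:adjoint}
Let $\Gamma\subset\PGL(V)$ be any convex cocompact group. Then every representation $\Gamma\to\PGL(\mathfrak{sl}(V))$ close enough to the adjoint representation is a quasi-isometric embedding.
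\end{theorem}

For deformations inside $\Ad(\PGL(V))$, this follows from \cite{DGK17}. Other non-Anosov quasi-isometric embeddings which persist under deformation were constructed by Tsouvalas \cite{Tso24,Tso26}, using superrigidity or the rigidity of finite subgroups.

\subsubsection{Instability}

In every remaining case, stability can fail badly.

\begin{theorem}\label{thm:unstable}
Let $d\ge5$, and let $\tau$ be a nontrivial irreducible representation of $\SL(V)$ other than $\tau_{1,0}$, $\tau_{0,1}$ and $\tau_{1,1}$. There is a relatively hyperbolic convex cocompact group $\Gamma\subset\SL(V)$ such that $\tau|_\Gamma$ is a limit of representations which are neither discrete nor faithful. If $\tau$ is not one of the $\tau_{a,b}$, then $\Gamma$ can be taken to be free, with $\mc H=\emptyset$.
\end{theorem}

So the stability statement in Theorem~\ref{thm:old} is false for general peripheral subgroups, for every $k\ge2$. The peripheral subgroups in our examples are virtually $\Z^2$, or virtually the product of $\Z$ with a surface group.

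Call a representation \emph{stably discrete} if all nearby representations are discrete with finite kernel. EGF representations are discrete with finite kernel, and peripheral stability is vacuous when $\mc H=\emptyset$. So the theorems above combine to give a classification.

\begin{cor}\label{cor:classification}
Let $d\ge5$ and let $\tau$ be a nontrivial irreducible representation of $\SL(V)$. Let $(\Gamma,\mc H)$ range over relatively hyperbolic convex cocompact subgroups of $\SL(V)$.
\begin{enumerate}
\item $\tau|_\Gamma$ is always EGF if and only if $\tau$ is some $\tau_{a,b}$.
\item $\tau|_\Gamma$ is stably discrete whenever $\mc H$ consists of virtually abelian groups if and only if $\tau$ is some $\tau_{a,b}$.
\item $\tau|_\Gamma$ is always stably discrete if and only if $\tau$ is the standard, dual or adjoint representation.
\end{enumerate}
\end{cor}

\begin{remark}
The corollary classifies the representations $\tau$. When $\max(a,b)\ge2$, we do not give a criterion for the stability of an individual group with non-abelian peripheral subgroups.
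\end{remark}

\section{Review of EGF representations}\label{sec:review}

Let $(\Gamma,\mc H)$ be a relatively hyperbolic pair with Bowditch boundary $Z$. For a sequence in $\Gamma$, the notation $\gamma_n^{\pm1}\to z_\pm$ means that $\gamma_n$ converges to the constant $z_+$ uniformly on compact subsets of $Z\smallsetminus\{z_-\}$. Every divergent sequence has a subsequence of this kind, and every point of $Z$ occurs as some $z_+$.

For a real vector space $W$, let $\mc F(W)$ be the space of pairs $([w],[f])\in\P(W)\times\P(W^*)$ with $f(w)=0$. Two such flags are \emph{transverse} if $f(w')\ne0$ and $f'(w)\ne0$.

\begin{definition}[\cite{Wei22}]
A representation $\sigma:\Gamma\to\PGL(W)$ is \emph{EGF} if there are a closed invariant set $\hat\Lambda\subset\mc F(W)$, a continuous equivariant surjection $\hat\phi:\hat\Lambda\to Z$ whose distinct fibers are transverse, and open sets $\hat C_z\subset\mc F(W)$ for $z\in Z$, such that:
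\begin{enumerate}
\item[(C1)] For every compact $A\subset Z$, the set $\bigcap_{z\in A}\hat C_z$ contains a neighborhood of $\hat\phi^{-1}(Z\smallsetminus A)$.
\item[(C2)] If $\gamma_n^{\pm1}\to z_\pm$ and $\xi_n\to\xi\in\hat C_{z_-}$, then $\sigma(\gamma_n)\xi_n$ accumulates only in $\hat\phi^{-1}(z_+)$.
\end{enumerate}
The map $\hat\phi$ is called a \emph{boundary extension}.
\end{definition}

The definition used in \cite{Wei23} only requires (C1) when $A$ is a point. We verify the stronger version.

The space $\Hom(\Gamma,\PGL(W))$ is \emph{peripherally stable} at $(\sigma,\hat\phi)$ if the following holds for each $H\in\mc H$, with fixed point $p\in Z$. Whenever $A\subset\hat C_p$ is compact, $U\supset\hat\phi^{-1}(p)$ is open, $F\subset H$ is finite and $\sigma(H\smallsetminus F)A\subset U$, the same inclusion holds for all representations near $\sigma$.

\begin{theorem}[{\cite[Theorem 1.4]{Wei22}}]\label{thm:weisman}
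If $\Hom(\Gamma,\PGL(W))$ is peripherally stable at $(\sigma,\hat\phi)$, then a neighborhood of $\sigma$ consists of EGF representations.
\end{theorem}

By compactness, peripheral stability follows from the sequential condition
\begin{equation}\label{eq:seq}
\left.\begin{array}{c}\sigma_n\to\sigma,\quad h_n\to\infty\text{ in }H,\\ \xi_n\to\xi\in\hat C_p\end{array}\right\}\ \Longrightarrow\ \sigma_n(h_n)\xi_n\text{ accumulates only in }\hat\phi^{-1}(p).
\end{equation}

\section{Convex projective geometry: notation and background}

\subsection{Convex cocompact actions on cones}

Let $C\subset V$ be an open convex cone over a properly convex domain, and let $C^*\subset V^*$ be the open dual cone. Write $v\le v'$ if $v'-v\in\ol C$. For $y,y'\in C$, let $\dist(y,y')$ be the least value of $\log M$ such that $y\le cy'\le My$ for some $c>0$. This is twice the Hilbert metric on $\P(C)$.

A subgroup of $\PGL(V)$ preserving $\P(C)$ has a unique lift to $\SL^\pm(V)$ preserving $C$, and we always use this lift. Let $\Gamma$ be such a group, infinite and discrete. Let $\Lambda\subset\partial C$ be the cone, including $0$, over the set of accumulation points of all $\Gamma$-orbits in $\P(C)$. The \emph{core} $\mc C$ is the intersection of $C$ with the closed convex hull of $\Lambda$. The action is \emph{convex cocompact} if $\P(\mc C)$ is nonempty and has compact quotient. A group is convex cocompact if it has such an action.

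By \cite[Proposition 5.6]{DGK17}, we can then choose $C$ so that the dual action on $C^*$ is also convex cocompact. We call such a cone \emph{adapted}, and assume from now on that $C$ is adapted. Fix $o\in\mc C$ and $o^*\in C^*$, let $\Lambda^*$ be the limit cone of the dual action, and set
\[
O=\{v\in V:\ell(v)>0\text{ for all }\ell\in\Lambda^*\nz\}.
\]
Define $O^*\subset V^*$ dually.

\subsection{Limits of automorphisms}

A linear map $A$ is \emph{positive} if $A\ol C\subset\ol C$. In that case $\|A\|$ is comparable to $\|Ay\|$, uniformly for $y$ in a compact subset of $C$.

After passing to a subsequence, any divergent sequence $\gamma_n\in\Gamma$ has a \emph{limit pair}
\[
T=\lim\gamma_n/\|\gamma_n\|,\qquad T'=\lim\gamma_n^{-1}/\|\gamma_n^{-1}\|.
\]
These maps are positive, $TT'=T'T=0$, and $T(C)\subset\Lambda\nz$. The limit of the dual action of $\gamma_n$ is the transpose $T'^*$. The next lemma is essentially known; compare \cite[Section 4]{DGK17} and \cite[Proposition 5.7]{IZ19}.

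\begin{lem}\label{lem:limit}\mbox{}
\begin{enumerate}
\item The cone $\Lambda$ is closed, and $0\le v\le x\in\Lambda$ implies $v\in\Lambda$. Any point of $\partial C$ which is a limit of points at bounded distance from $\mc C$ lies in $\Lambda$.
\item If $x\in\Lambda\nz$, $\ell\in\ol{C^*}$ and $\ell(x)=0$, then $x\in T(C)$ and $\ell\in T'^*(\ol{C^*})$ for some limit pair. In particular $\ell\in\Lambda^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\ne0$ lie in $\ol{\mc C}\cap\partial C$. Since $o+nx\in\mc C$, we can write $o+nx=c_n\gamma_ny_n$ with $c_n>0$ and, along a subsequence, $y_n\to y\in C$. The positive map $A_n=c_n\gamma_n/n$ sends $y_n$ to $x+o/n$, and the positive map $A_n'=c_n^{-1}\gamma_n^{-1}$ satisfies $A_n'o\le y_n$. So both sequences are bounded, and we may assume that they converge to nonnegative multiples of $T$ and $T'$.

It follows that $x\in T(C)$. Hence $\Lambda=\ol{\mc C}\cap\partial C$ is closed. If $0\le v\le x$, then $0\le A_n^{-1}v\le y_n$, so $v\in T(\ol C)\subset\Lambda$. The last claim of (1) follows by passing to the limit in inequalities $z_n'\le z_n\le Mz_n'$ with $z_n'\in\mc C$.

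If $\ell(x)=0$, then $\ell_n=c_n\ell\circ\gamma_n\in\ol{C^*}$ satisfies $\ell_n(y_n)=\ell(o)$, so $\ell_n$ is bounded. Since $\ell=\ell_n\circ A_n'$, we get $\ell\in T'^*(\ol{C^*})$. This set lies in $\Lambda^*$ by (1) for the dual action.
\end{proof}

We will also use the following observation about a positive map $A$:
\begin{equation}\label{eq:transfer}
\text{if }(A^*\ell)(v)>0\text{ for all }\ell\in C^*,\text{ then }Av\ne0\text{ and }0\le Av\le M\cdot Ao\text{ for some }M.
\end{equation}
Indeed, the hypothesis says that $Av\in\ol C\nz$, and $Mo-v\in C$ for large $M$.

\subsection{Relatively hyperbolic groups}

Suppose now that $\Gamma$ is hyperbolic relative to $\mc H$.

\begin{theorem}[{\cite[Theorem 1.16]{Wei20}, \cite[Section 1.1]{IZ22}}]\label{thm:IZ}
Each $H\in\mc H$ acts convex cocompactly on $C$. There is a continuous equivariant surjection $\phi:\P(\Lambda)\to Z$, whose fiber over the fixed point of $H$ is the limit set of $H$. Every segment in $\P(\Lambda)$ lies in one fiber.
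\end{theorem}

The theorem also applies to $C^*$, so $C$ is adapted to each $H\in\mc H$. Let $\Lambda_z$ and $\Lambda_z^*$ be the cones, including $0$, over the fibers above $z\in Z$. Let $O_z$ be the set of vectors positive on $\Lambda_z^*\nz$, and define $O_z^*$ dually. By Lemma~\ref{lem:limit}(1) and the statement about segments, $0\le v\le x\in\Lambda_z$ implies $v\in\Lambda_z$.

\begin{lem}\label{lem:fibers}\mbox{}
\begin{enumerate}
\item If $\gamma_n^{\pm1}\to z_\pm$ with limit pair $(T,T')$, then $T(O_{z_-})\subset\Lambda_{z_+}\nz$ and $T'^*(O^*_{z_-})\subset\Lambda^*_{z_+}\nz$.
\item If $z\ne z'$, then $\Lambda_z\nz\subset O_{z'}$ and $\Lambda^*_z\nz\subset O^*_{z'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The convex cone $T(\ol C)\subset\Lambda$ lies in a single $\Lambda_z$. Choose nonzero $x_1,x_2\in\Lambda$ above two distinct points of $Z\smallsetminus\{z_-\}$. Then $x_1+x_2\in C$, since otherwise this sum would lie in $\Lambda$ and dominate both $x_i$. So some $Tx_i$ is nonzero, and $z=\lim\gamma_n\phi[x_i]=z_+$.

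Applying this to inverses and to the dual action, we get
\[
T(\ol C)\subset\Lambda_{z_+},\quad T'^*(\ol{C^*})\subset\Lambda^*_{z_+},\quad T'(\ol C)\subset\Lambda_{z_-},\quad T^*(\ol{C^*})\subset\Lambda^*_{z_-}.
\]
Now (1) follows from \eqref{eq:transfer} and its dual. By Lemma~\ref{lem:limit}(2), nonzero $x\in\Lambda$ and $\ell\in\Lambda^*$ with $\ell(x)=0$ lie above the same point. This gives (2).
\end{proof}

\section{The boundary extension}\label{sec:egf}

\subsection{Cones of products}

Fix $a,b$, write $\tau=\tau_{a,b}$ and $W=W_{a,b}$, and set $S=\Sym^aV\otimes\Sym^bV^*$. We realize $W$ as the span of the vectors $x^a\otimes\ell^b$ with $\ell(x)=0$. It has multiplicity one in $S$. So it has a unique invariant complement $W'$, and $W^*$ is identified with the analogous subspace of $S^*=\Sym^aV^*\otimes\Sym^bV$. We also write $\tau$ for the action on $S$.

For cones $A\subset V$ and $B\subset V^*$, let $\langle A,B\rangle\subset S$ be the set of nonempty finite sums of \emph{generators}
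\[
x_1\cdots x_a\otimes\ell_1\cdots\ell_b,\qquad x_i\in A,\ \ell_j\in B.
\]

\begin{lem}\label{lem:open}
If $A$ and $B$ are open and do not contain $0$, then $\langle A,B\rangle$ is open.
\end{lem}

\begin{proof}
Write each factor of a generator as a strictly positive combination of a basis contained in $A$ or $B$, and expand. The result is a strictly positive combination of generators which span $S$. So every generator is an interior point of the convex cone $\langle A,B\rangle$.
\end{proof}

Set $K_z=\langle\Lambda_z,\Lambda_z^*\rangle$ and $Q_z=\langle O_z,O_z^*\rangle$, and define $K_z^*,Q_z^*\subset S^*$ dually. The pairing of two generators is a positive multiple of a product of two permanents. Hence $Q_z$ is strictly positive on $K_z^*\nz$. By Lemma~\ref{lem:fibers}(2), $K_z\nz\subset Q_{z'}$ whenever $z\ne z'$.

The functional $(o^*)^a\otimes o^b$ is comparable to the norm on generators. With Carath\'eodory's theorem and the continuity of $\phi$, this shows that $\{(z,w):w\in K_z\}$ is closed. All of these statements have dual versions.

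\subsection{Extending the convergence action}

\begin{proof}[Proof of Theorem~\ref{thm:egf}]
Define
\begin{align*}
\hat\Lambda_z&=\{([w],[f])\in\mc F(W):w\in K_z,\ f\in K_z^*\},\\
\hat C_z&=\{([w],[f])\in\mc F(W):w\in Q_z,\ f\in Q_z^*\}.
\end{align*}
By the remarks above, the sets $\hat\Lambda_z$ are pairwise transverse, hence disjoint. Their union $\hat\Lambda$ is closed, and the equivariant map $\hat\phi$ sending $\hat\Lambda_z$ to $z$ is continuous.

To see that $\hat\phi$ is onto, take a sequence with $z_+=z$ and set $x=To$, $\ell=T'^*o^*$. Then $\ell(x)=0$, so $([x^a\otimes\ell^b],[\ell^a\otimes x^b])\in\hat\Lambda_z$.

If $A\subset Z$ is compact, the cones $O_A=\bigcap_{z\in A}O_z$ and $O_A^*=\bigcap_{z\in A}O_z^*$ are open. So $\langle O_A,O_A^*\rangle$ is open. It lies in $Q_z$ for $z\in A$, and contains $K_{z'}\nz$ for $z'\notin A$. Together with the dual statement, this gives (C1).

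Finally, suppose $\gamma_n^{\pm1}\to z_\pm$. Along a subsequence, positive multiples of $\tau(\gamma_n)$ converge to $\Sym^aT\otimes\Sym^bT'^*$. By Lemma~\ref{lem:fibers}(1), this map sends $Q_{z_-}$ into $K_{z_+}\nz$. Together with the dual statement, this gives (C2).
\end{proof}

\subsection{A criterion for peripheral stability}

Let $H$ be any convex cocompact group, with an adapted cone and associated cones $\Lambda,\Lambda^*,O,O^*$. Set $K_H=\langle\Lambda,\Lambda^*\rangle$ and $Q_H=\langle O,O^*\rangle$.

\begin{definition}
The group $H$ is \emph{$(a,b)$-stable} if, whenever $\sigma_n\to\tau|_H$ in $\Hom(H,\GL(S))$, $h_n\to\infty$ in $H$ and $w_n\to w\in Q_H$, the sequence $[\sigma_n(h_n)w_n]$ accumulates only in $\P(K_H)$.
\end{definition}

The group $\Gamma$ acts properly and cocompactly on the contractible set $\P(\mc C)$, so it is finitely presented. Hence representations into $\PGL(W)$ near $\tau|_\Gamma$ lift to nearby linear representations. We extend these to $S$ using $\tau$ on $W'$.

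If $H\in\mc H$ fixes $p$, then $K_H=K_p$ and $Q_H=Q_p$. So \eqref{eq:seq} holds as soon as $H$ and its dual are $(a,b)$-stable. Theorem~\ref{thm:stable} therefore follows from Theorem~\ref{thm:weisman} and Propositions~\ref{prop:abelian} and~\ref{prop:11} below.

\section{Virtually abelian peripheral subgroups}

This section adapts \cite[Section 6]{Wei23}. Let $H\cong\Z^r$ be convex cocompact. A \emph{weight} of a representation of $H$ is the logarithm of the modulus of a joint eigenvalue, viewed as a linear form on $H\otimes\R$. Its \emph{weight space} is the sum of the corresponding generalized eigenspaces.

\subsection{Weights}

By the flat torus theorem of Islam--Zimmer \cite[Theorem 1.6]{IZ19}, $H$ acts cocompactly on a properly embedded $r$-simplex in $\P(\mc C)$ and fixes its vertices. Let $v_0,\dots,v_r\in\Lambda$ be the vertices and $\mu_0,\dots,\mu_r$ their weights. By cocompactness, the $\mu_i$ are affinely independent.

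Set $m(u)=\max_i\mu_i(u)$. Since $\sum v_i\in C$, the norm $\|h\|$ is comparable to $e^{m(h)}$. So all weights of $V$ lie in the simplex spanned by the $\mu_i$. For $u\ne0$, let $I(u)=\{i:\mu_i(u)=m(u)\}$, and let $V_u$ be the sum of the weight spaces for the weights $\mu$ with $\mu(u)=m(u)$.

\begin{lem}\label{lem:weights}
The space $V_u$ is spanned by the $v_i$ with $i\in I(u)$.
\end{lem}

\begin{proof}
The space $V_u$ depends only on $I(u)$, so we may assume that $I(-u)$ is the complement of $I(u)$. Choose $h_n\in H$ at bounded distance from $nu$. The maps $e^{-nm(u)}h_n$ are bounded. They tend to zero on the weight spaces outside $V_u$, and their determinants on $V_u$ are bounded below.

Hence a limit $T$ of these maps kills $V_{-u}$ and is invertible on $V_u$. Its inverse on $V_u$ is a limit of maps preserving the closed cone $\Lambda\cap V_u$. If $y=y_++y_-\in C$ with $y_\pm\in V_{\pm u}$, then $Ty_+=Ty\in\Lambda$, so $y_+\in\Lambda$. Likewise $y_-\in\Lambda$, and so $y\in\mc C$.

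Thus $\Z^r$ acts properly and cocompactly on the nonempty open cell $\P(C\cap(V_u\oplus V_{-u}))$. This cell must have dimension $r$, so $\dim V_u+\dim V_{-u}=r+1$. The lemma follows.
\end{proof}

The same argument in $V^*$ gives eigenvectors $v_i^*\in\Lambda^*$ of weight $-\mu_i$, with $v_i^*(v_i)=1$.

\subsection{Stability}

\begin{prop}\label{prop:abelian}
A virtually abelian convex cocompact group is $(a,b)$-stable for all $a,b$.
\end{prop}

\begin{proof}
Passing to a finite-index subgroup changes neither $K_H$ nor $Q_H$, and a fixed coset representative can be absorbed into $w_n$. So assume $H=\Z^r$. Fix a norm on $H\otimes\R$, and assume $h_n/|h_n|\to u$.

By Lemma~\ref{lem:weights}, the weights of $S$ with the largest value $M$ at $u$ are carried by the monomials
\[
\prod_{i\in I(u)}v_i^{\alpha_i}\otimes\prod_{j\in I(-u)}(v_j^*)^{\beta_j},\qquad\sum\alpha_i=a,\quad\sum\beta_j=b.
\]
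Call these $e_1,\dots,e_k$, and let $S'$ be the sum of the other weight spaces. The sets $I(u)$ and $I(-u)$ are disjoint and the $\mu_i$ are affinely independent, so the $e_i$ have distinct weights. Each $e_i$ lies in $K_H$. The coefficient of $e_i$ is a positive multiple of the dual monomial, so it is positive on $Q_H$.

Choose $M'<M$ larger than the value at $u$ of every weight of $S'$. Choose $A$ with $\|\sigma_n(h)\|\le e^{A|h|}$ for all $n,h$, and $\eps>0$ with $M'+A\eps<M$. Pick a large $g\in H$, with $g/|g|$ within $\eps$ of $u$, such that $\|\tau(g)|_{S'}\|<e^{M'|g|}$, and such that the eigenvalues of $\tau(g)$ on the $e_i$ are distinct and exceed $e^{M'|g|}$.

For large $n$, the spectral decomposition of $\sigma_n(g)$ gives a splitting $S=\bigoplus_i\R e_{i,n}\oplus S_n'$ which converges to the original one. Since $H$ is abelian, $\sigma_n(H)$ preserves this splitting. The characters of $H$ on the lines $\R e_{i,n}$ converge on generators. So they are positive for large $n$, and
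\[
\sigma_n(h_n)e_{i,n}=e^{(M+o(1))|h_n|}e_{i,n}.
\]
On the other hand, $h_n=\lfloor|h_n|/|g|\rfloor g+g_n$ with $|g_n|\le(\eps+o(1))|h_n|$. Hence
\[
\|\sigma_n(h_n)|_{S_n'}\|\le e^{(M'+A\eps+o(1))|h_n|}.
\]
The coefficients of $w_n$ on the $e_{i,n}$ have positive limits. Therefore every limit of $[\sigma_n(h_n)w_n]$ is represented by a nonnegative combination of the $e_i$.
\end{proof}

\section{The adjoint representation}

In this section $H$ is an arbitrary convex cocompact group, and $S=V\otimes V^*$. We identify $S^*$ with $\End(V)$ by $P(v\otimes\ell)=\ell(Pv)$. Then $P\circ\tau(h)=h^{-1}Ph$.

\subsection{Proof strategy}

Fix $p\in S^*$ which is positive on $K_H\nz$. As $h\to\infty$, the endomorphisms $h^{-1}ph$ projectively approach the closed conjugation-invariant cone
\[
\mc P=\{P\in\End(V):P^2=0,\ P(\ol C)\subset\Lambda\}.
\]
We will show that $p\circ\sigma(h)$ also stays near $\mc P$ when $\sigma$ is near $\tau$. Otherwise, rescaling at the first failure gives an endomorphism which is near $\mc P$ as seen from every point of a large region of $C$. The main step is to show that such an endomorphism lies exactly in $\mc P$.

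\subsection{Norms and the core}

For $y\in C$, set $\|v\|_y=\min\{t\ge0:-ty\le v\le ty\}$, and let $\|P\|_y$ be the corresponding operator norm. It depends only on $[y]$, and
\[
\|h^{-1}Ph\|_y=\|P\|_{hy},\qquad\|P\|_{y'}\le e^{\dist(y,y')}\|P\|_y.
\]
If $P$ is positive, then $\|P\|_y=\|Py\|_y$. In particular,
\begin{equation}\label{eq:descent}
\|P\|_{y+tPy}\le1/t\qquad\text{for }P\in\mc P,\ t>0.
\end{equation}
We say that $P\ne0$ is \emph{$\delta$-good at $y$} if $\|P-P_0\|_y\le\delta\|P\|_y$ for some $P_0\in\mc P$.

\begin{lem}\label{lem:positive}
Every nonzero $P\in\mc P$ is positive on $Q_H$.
\end{lem}

\begin{proof}
For $\ell\in C^*$, the functional $P^*\ell\in\ol{C^*}$ is nonzero and vanishes at $Po\in\Lambda\nz$. So it lies in $\Lambda^*$ by Lemma~\ref{lem:limit}(2). By \eqref{eq:transfer} and Lemma~\ref{lem:limit}(1), $P(O)\subset\Lambda\nz$. Thus $\ell(Pv)>0$ for $v\in O$ and $\ell\in O^*$.
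\end{proof}

\begin{lem}\label{lem:core}
For each $R$ there is $M_R$ with the following property. If $\dist(y,\mc C)\le R$, $x\in\Lambda$ and $\|x\|_y\ge M_R$, then $\dist(y+x,\mc C)\le1/2$.
\end{lem}

\begin{proof}
Suppose $y_n,x_n$ are counterexamples with $\|x_n\|_{y_n}\to\infty$. Adding $x_n$ preserves $\mc C$ and all inequalities, so $\dist(y_n+x_n,\mc C)\le R$. After translating by $H$ and rescaling, we may assume $y_n+x_n\to z\in C$, $y_n\to y$ and $x_n\to x\in\Lambda$. Since $\|x_n\|_{y_n}\to\infty$, we have $y\in\partial C$. So $y\in\Lambda$ by Lemma~\ref{lem:limit}(1). Hence $z=x+y\in\mc C$, a contradiction.
\end{proof}

Let $\mc N$ be the closed $1$-neighborhood of $\mc C$, which is a convex cone. Choose $D$ so that every point of $\mc N$ is within $D$ of the orbit $Ho$. The finite set $\Sigma_0=\{s\in H:\dist(o,so)\le2D+1\}$ generates $H$.

\subsection{A local-to-global lemma}

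\begin{lem}\label{lem:rigid}
There is $\delta_0>0$ with the following property. Suppose $P\ne0$ and $X\subset H$ satisfy:
\begin{enumerate}
\item[(i)] $P$ is $\delta_0$-good at $ho$ for every $h\in X$;
\item[(ii)] if $h\in X$ and $\|P\|_{ho}<1$, then $h\Sigma_0\subset X$;
\item[(iii)] $\inf_{h\in X}\|P\|_{ho}=0$.
\end{enumerate}
Then $P\in\mc P$, and $X$ contains every $h$ with $\|P\|_{ho}<e^{-D}$.
\end{lem}

\begin{proof}
Set $M=\max(2M_1,40)$, $\delta=1/(3M^2)$ and $\delta_0=e^{-2D}\delta$. Let $Y$ be the set of points of $\mc N$ within $D$ of $Xo$. By (i), $P$ is $\delta$-good at every point of $Y$. By (ii), if $y\in Y$ and $\|P\|_y<e^{-D}$, then $X$ contains every $h$ with $\dist(ho,y)\le D+1$. Consequently:
\begin{equation}\label{eq:path}
\text{a path in $\mc N$ which meets $Y$, and along which $\|P\|<e^{-D}$, lies in $Y$.}
\end{equation}
Call $y\in Y$ \emph{deep} if $\|P\|_y<e^{-D}/(4M)$. Deep points exist by (iii).

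\emph{Step 1: moving from a deep point.} Let $y$ be deep. Set $\nu=\|P\|_y$, $t=M/\nu$ and $\hat y=y+tPy$. Choose $P_0\in\mc P$ with $\|P-P_0\|_y\le\delta\nu$, and put $y'=y+tP_0y$.

We have $M/2\le\|tP_0y\|_y\le2M$. So $y\le y'\le(1+2M)y$, and $\dist(y',\mc C)\le1/2$ by Lemma~\ref{lem:core}. Also $\|\hat y-y'\|_y\le M\delta\le1/5$, so $\frac45y'\le\hat y\le\frac65y'$. Hence $\hat y\in\mc N$ and $\dist(y,\hat y)\le\log(4M)$. By \eqref{eq:descent},
\[
\|P\|_{\hat y}\le\tfrac32\|P\|_{y'}\le\tfrac32\Big(\frac\nu M+(1+2M)\delta\nu\Big)\le\frac{3\nu}M.
\]
Along the segment $[y,\hat y]$ we have $\|P\|\le4M\nu<e^{-D}$. By \eqref{eq:path}, $\hat y\in Y$, and so $\hat y$ is deep.

\emph{Step 2: $P^2=0$.} Iterating Step 1 from a deep point $y_0$ gives deep points $y_j$ with $\|P\|_{y_j}\le(3/M)^j\|P\|_{y_0}$ and $\dist(y_0,y_j)\le j\log(4M)$. Therefore
\[
\|P^2\|_{y_0}\le(4M)^j\|P\|_{y_j}^2\le(36/M)^j\|P\|_{y_0}^2\longrightarrow0.
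\]

\emph{Step 3: $Py_0\in\Lambda$ for every deep $y_0$.} Let $x=Py_0$. Since $Px=0$, we have $y_j=y_0+s_jx$ with $s_j\to\infty$. Since $\|P\|_{y_j}\to0$, the points $[y_j]$ leave every compact subset of $\P(C)$. So $x=\lim y_j/s_j$ is a nonzero point of $\partial C$, and $x\in\Lambda$ by Lemma~\ref{lem:limit}(1). Moreover, the whole ray $y_0+sx$ lies in $Y$, and $\|P\|$ tends to $0$ along it.

\emph{Step 4: conclusion.} Let $y\in C$ be arbitrary. The length of the segment from $y_0+sx$ to $y+sx$ is bounded independently of $s\ge0$. By Lemma~\ref{lem:core}, this segment lies in $\mc N$ for large $s$. So by \eqref{eq:path}, $y+sx$ is deep for large $s$. By Step 3, $Py=P(y+sx)\in\Lambda$. Thus $P\in\mc P$.

Finally, suppose $\|P\|_{ho}<e^{-D}$. The ray $ho+sx$ lies in $\mc C$ and eventually enters $Y$. Along it,
\[
\|P\|_{ho+sx}=\|Pho\|_{ho+sx}\le\|P\|_{ho}.
\]
So $ho\in Y$ by \eqref{eq:path}, and hence $h\in X$.
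\end{proof}

\subsection{Deformations}

Let $\sigma_n\to\tau|_H$ in $\Hom(H,\GL(S))$, and let $p\in S^*$ be positive on $K_H\nz$. Set $P_n(h)=p\circ\sigma_n(h)$ and $\nu_n(h)=\|P_n(h)\|_o$.

\begin{prop}\label{prop:propagate}
For any $h_n\to\infty$, the sequence $P_n(h_n)/\nu_n(h_n)$ accumulates only in $\mc P$. Moreover, for all large $n$, the function $\nu_n$ is bounded below by an exponentially growing function of word length.
\end{prop}

\begin{proof}
By \eqref{eq:descent} with $y=o$ and $t=4e^D/\|P\|_o$, there is a finite set $\Sigma\subset H$ such that
\begin{equation}\label{eq:quarter}
\text{every nonzero $P\in\mc P$ satisfies $\|P\|_{go}\le\tfrac14\|P\|_o$ for some $g\in\Sigma$.}
\end{equation}

First consider the undeformed representation. If $h\to\infty$ with limit pair $(T,T')$, then $h^{-1}ph/(\|h\|\|h^{-1}\|)\to T'pT$. For $v\in C$ and $\ell\in C^*$, we have
\[
\ell(T'pTv)=p(Tv\otimes T'^*\ell)>0.
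\]
So $T'pT$ is nonzero and positive. Its square vanishes, since $TT'=0$. Each vector in $T'pT(\ol C)$ is dominated by a multiple of $T'o$, so it lies in $\Lambda$. Hence $T'pT\in\mc P\nz$, and $\|p\|_{ho}\to\infty$.

Fix $0<\delta\le\delta_0$. By the above, there is a finite set $F\ni1$ such that for every $h\notin F$, the endomorphism $p$ is $\delta/2$-good at $ho$ and $\|p\|_{hgo}\le\frac13\|p\|_{ho}$ for some $g\in\Sigma$.

Let $G_n$ be the set of $h\in H$ for which there is a chain $h=k_0,k_1,\dots,k_m\in F$ such that, for all $i<m$,
\[
k_{i+1}\in k_i\Sigma,\qquad\nu_n(k_{i+1})\le\tfrac12\nu_n(k_i),\qquad P_n(k_i)\text{ is $\delta$-good at }o.
\]
By the choice of $F$, each fixed $h$ lies in $G_n$ for all large $n$. Also $\nu_n(h)\ge2^m\min_F\nu_n$, so $\nu_n$ is proper on $G_n$. Since $\delta$ is arbitrary, both assertions follow once we show that $G_n=H$ for all large $n$.

Suppose this fails along a subsequence. Choose $h_n\in G_n$ with $h_n\Sigma_0\not\subset G_n$, and with $\nu_n(h_n)$ minimal subject to this. Then $h_n\to\infty$. After passing to a subsequence, we may assume that $h_ns\notin G_n$ for a fixed $s\in\Sigma_0$, and that $P_n(h_n)/\nu_n(h_n)\to P$. We may also assume that, for each $g\in H$, the statement $h_ng\in G_n$ is eventually true or eventually false. Let $X$ be the set of $g$ for which it is eventually true. For every $g\in H$,
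\begin{equation}\label{eq:rescale}
P_n(h_ng)/\nu_n(h_n)\longrightarrow g^{-1}Pg.
\end{equation}

We check the hypotheses of Lemma~\ref{lem:rigid}. If $g\in X$, then eventually $h_ng\in G_n\smallsetminus F$. So $P$ is $\delta$-good at $go$, and some $g'\in X\cap g\Sigma$ satisfies $\|P\|_{g'o}\le\frac12\|P\|_{go}$. Since $1\in X$, this gives (i) and (iii). If $g\in X$ and $\|P\|_{go}<1$, then eventually $\nu_n(h_ng)<\nu_n(h_n)$. By minimality $h_ng\Sigma_0\subset G_n$, which gives (ii).

Hence $P\in\mc P$. By \eqref{eq:quarter}, there is a sequence $s=g_0,g_1,\dots$ with $g_{i+1}\in g_i\Sigma$ and $\|P\|_{g_{i+1}o}\le\frac14\|P\|_{g_io}$. By Lemma~\ref{lem:rigid}, some $g_m$ lies in $X$. By \eqref{eq:rescale}, for large $n$ the elements $h_ng_0,\dots,h_ng_m$ form the beginning of an admissible chain. So $h_ns\in G_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjoint}]
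Given a sequence of representations converging to $\Ad|_\Gamma$, lift them and extend them to $S$ as in Section~\ref{sec:egf}. Apply Proposition~\ref{prop:propagate} with $p=o^*\otimes o$. For large $n$, the norm $\|\sigma_n(\gamma)\|$ grows at least exponentially in the word length of $\gamma$, so $\sigma_n$ is a quasi-isometric embedding.
\end{proof}

\begin{prop}\label{prop:11}
Every convex cocompact group is $(a,b)$-stable when $a,b\le1$.
\end{prop}

\begin{proof}
First let $a=b=1$, and let $w_\infty$ be a limit of $\sigma_n(h_n)w_n/\|\sigma_n(h_n)w_n\|$. If $p$ is positive on $K_H\nz$, then $p(\sigma_n(h_n)w_n)>0$ for large $n$, by Proposition~\ref{prop:propagate} and Lemma~\ref{lem:positive}. So $p(w_\infty)\ge0$. Such $p$ are dense in the dual of the closed convex cone $K_H$, so $w_\infty\in K_H$.

For $(a,b)=(1,0)$, apply this to $\sigma_n\otimes\sigma_n^*$ and the vectors $w_n\otimes o^*$. A normalized limit $v_\infty\otimes\ell_\infty$ lies in $\langle\Lambda,\Lambda^*\rangle\nz$. Evaluating the second factor at $o$ shows that a nonzero multiple of $v_\infty$ lies in the convex hull of $\Lambda$. The case $(0,1)$ is dual.
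\end{proof}

\section{Unstable compositions}

Fix $d\ge5$ and a nontrivial irreducible representation $\tau:\SL(V)\to G=\SL(W)$. Let $q=\dim W$.

\subsection{Proof strategy}

We build a free product in which, for each $j$, a small deformation changes the sign of a $j\times j$ minor. Combining these sign changes, we move the attracting flag of one element exactly onto its repelling flag. Cyclic factors handle most values of $j$. For $\tau=\tau_{a,b}$, the indices $1$ and $q-1$ require a configuration of three peripheral subgroups.

\subsection{Reversible indices}

\begin{definition}
Let $\Delta\subset\SL(V)$ be finitely generated. An index $1\le j<q$ is \emph{reversible} for $\Delta$ if the following holds for every neighborhood $U$ of $\tau|_\Delta$ in $\Hom(\Delta,G)$. There are $R\ne0$ in $\End(\wedge^jW)$, elements $\gamma_n\in\Delta$, and representations $\sigma_n^+,\sigma_n^-$ joined by a path in $U$, such that positive multiples of $\wedge^j\sigma_n^\pm(\gamma_n)$ converge to $\pm R$.
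\end{definition}

The next argument is in the spirit of the theory of open subsemigroups of semisimple groups \cite{SMT}.

\begin{prop}\label{prop:bruhat}
Let $N=q(q-1)/2$. Suppose that a finitely generated group $\Gamma\subset\SL(V)$ has a free product decomposition whose factors include groups $\Delta_1,\dots,\Delta_N$ and infinite cyclic groups $\langle t_0\rangle,\dots,\langle t_{2N}\rangle$. Suppose that every index is reversible for each $\Delta_i$, and that $t_0$ is diagonalizable with positive eigenvalues. Then $\tau|_\Gamma$ is a limit of representations which are neither discrete nor faithful.
\end{prop}

\begin{proof}
Fix a neighborhood $U$ of $\tau|_\Gamma$ which is a product over the free factors. We only consider $\sigma\in U$ with $\sigma(t_0)=g$, where $g$ is a fixed perturbation of $\tau(t_0)$ with distinct positive eigenvalues. Choose a basis in which $g$ is diagonal with decreasing entries. Let $B_\pm$ be the upper and lower triangular subgroups of $G$, and $N_\pm$ their unipotent radicals.

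We claim that if open sets $\mc A,\mc A'\subset G$ meet the Bruhat cells $B_-xB_+$ and $B_-x'B_+$, then $\mc Ag^n\mc A'$ meets $B_-xx'B_+$ for large $n$. Choose $b_-xn_+\in\mc A$ and $n_-x'b_+\in\mc A'$, with $b_\pm\in B_\pm$ and $n_\pm\in N_\pm$. Since $g^{-n}n_+g^n\to1$, Gaussian elimination gives
\[
(g^{-n}n_+g^n)n_-=l_nd_nr_n,
\]
where $l_n\to n_-$ in $N_-$, the $d_n$ are diagonal, and $r_n\to1$. Then $\eps_n=g^nl_ng^{-n}\to1$, and
\[
(b_-x\eps_n^{-1}n_+)\,g^n\,(n_-r_n^{-1}x'b_+)=b_-xg^nd_nx'b_+\in B_-xx'B_+.
\]
This proves the claim.

Write the longest element of the Weyl group as a product $w_0=s_{j_1}\cdots s_{j_N}$ of simple reflections. The sets
\[
\mc A_i=\{\sigma(t_{2i-1}\gamma t_{2i}):\sigma\in U,\ \gamma\in\Delta_i\}
\]
are open, because the images of $t_{2i-1}$ and $t_{2i}$ vary freely. Let $j=j_i$, and let $R$ be given by reversibility. The representation $\wedge^jW$ of $G$ is irreducible. So for generic $\sigma(t_{2i-1})$ and $\sigma(t_{2i})$, the leading diagonal entry of $\wedge^j\sigma(t_{2i-1})\,R\,\wedge^j\sigma(t_{2i})$ is nonzero.

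Hence the leading principal $j\times j$ minor changes sign along a path in $\mc A_i$, and vanishes somewhere in $\mc A_i$. The zero set of this minor is the closure of $B_-s_jB_+$. So the open set $\mc A_i$ meets $B_-s_jB_+$.

Different sets $\mc A_i$ involve different free factors. So the claim gives $\sigma\in U$ and a word
\[
w=(t_1\gamma_1t_2)\,t_0^{n_1}\,(t_3\gamma_2t_4)\cdots t_0^{n_{N-1}}\,(t_{2N-1}\gamma_Nt_{2N})
\]
with $\sigma(w)\in B_-w_0B_+=w_0B_+$. Then $g'=\sigma(w^{-1}t_0w)$ lies in $B_+$. The elements $t_0$ and $w^{-1}t_0w$ generate a non-abelian free group, as one sees by killing all factors except $\langle t_0\rangle$ and $\langle t_1\rangle$. The image of this free group is solvable, so $\sigma$ is not faithful.

After multiplying $\sigma(t_{2N})$ on the right by a small element of $N_+$, we may assume that $g'$ is not diagonal. Then $[g,g']$ is a nontrivial element of $N_+$, and $g^{-n}[g,g']g^n\to1$. So $\sigma(\Gamma)$ is not discrete.
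\end{proof}

\subsection{Convex cocompact free products}

We need free products of groups in prescribed positions. The next lemma is a variant of the virtual amalgamation theorem of Danciger--Gu\'eritaud--Kassel \cite{DGK24}. We give a direct proof.

For $1\le i\le m$, with $m\ge2$, let $H_i\subset\SL(V)$ be an infinite discrete group preserving a splitting $V=V_i\oplus V_i'$. Assume that $\|h|_{V_i'}\|=o(\|h|_{V_i}\|)$ as $h\to\infty$ in $H_i$. Assume also that $H_i$ preserves a properly convex open cone $C_i\subset V_i$, and acts properly and cocompactly on $\P(C_i)$. We view $C_i^*$ as a cone of functionals on $V$ which vanish on $V_i'$.

\begin{lem}\label{lem:combine}
Suppose that for all $i\ne j$, the cone $\ol{C_i^*}\nz$ is positive on $\ol{C_j}\nz$, and that $\ol{C_i}\cap\ol{C_j}=\{0\}$ and $\ol{C_i^*}\cap\ol{C_j^*}=\{0\}$. Then there are finite-index subgroups of the $H_i$ which generate their free product, and this free product is convex cocompact.
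\end{lem}

\begin{proof}
Choose closed convex cones $D_i$ and $D_i^*$ whose interiors contain $\ol{C_i}\nz$ and $\ol{C_i^*}\nz$, and which satisfy the same positivity and disjointness conditions. Let $j\ne i$. As $h\to\infty$ in $H_i$, unit vectors in $D_j$ become uniformly long, and their directions accumulate in $\partial C_i$.

The $H_i$ are finitely generated and linear, hence residually finite. After passing to finite-index subgroups, we may assume that every $h\in H_i\smallsetminus\{1\}$ at least doubles norms on $D_j$, and maps $\P(D_j)$ into a fixed compact subset of the interior of $\P(D_i)$. We arrange the same for the dual action. By ping-pong, the $H_i$ generate a discrete free product $\Gamma$.

Let $L$ be the closure of $\bigcup_i\Gamma\ol{C_i}$. Then $L\subset\bigcup_iD_i$, and for each $i$,
\begin{equation}\label{eq:code}
L\subset\ol{C_i}\cup\bigcup_{j\ne i}H_iD_j,
\end{equation}
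because the right side is closed and contains every $\gamma\ol{C_k}$. Define $L^*$ dually. By \eqref{eq:code}, $L^*$ is nonnegative on $L$, and any fixed $\ell_0\in C_1^*$ is positive on $L\nz$. So the convex hull $K$ of $L$ is closed. Let $O$ be the open cone of vectors positive on $L^*\nz$. It contains $C_1$.

\emph{Claim 1: if $x\in K\smallsetminus O$, then $\inf_\gamma\|\gamma x\|=0$.} Write $x=\sum x_k$ with $x_k\in L$. Some nonzero $\ell\in L^*$ vanishes on every $x_k$.

Suppose first that a translate of $\ell$ lies in some $\ol{C_i^*}$. We may assume that $\ell$ itself does. Then \eqref{eq:code} gives $x\in\partial C_i$. Fix $y\in C_i$ and write $y+nx=c_nh_ny_n$, with $h_n\in H_i$ and with $y_n$ in a compact subset of $C_i$. If $x\ne0$ then $\|h_ny_n\|\to\infty$, so $c_n/n\to0$. Since $h_n^{-1}x\le(c_n/n)y_n$ in the order of $C_i$, we get $h_n^{-1}x\to0$.

Otherwise, repeated use of the dual of \eqref{eq:code} gives an infinite reduced word $h_1h_2\cdots$, with $h_n\in H_{i_n}$, such that $(h_1\cdots h_n)^{-1}\ell\in D^*_{i_{n+1}}$ for all $n$. This functional vanishes on $(h_1\cdots h_n)^{-1}x_k\in L$. So that vector lies in $D_{i_{n+1}}$, and its norm is at most $2^{-n}\|x_k\|$. This proves Claim 1.

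\emph{Claim 2: if $\gamma_n\to\infty$ and $\gamma_n/\|\gamma_n\|\to T$, then $T(O)\subset K\nz$.} Pass to a subsequence along which the last letter of $\gamma_n$ avoids a fixed $H_j$, and one of the following holds.
\begin{itemize}
\item The $\gamma_n$ converge letter by letter to an infinite reduced word. By uniform contraction of the Hilbert metrics on the $\P(D_i)$, the cones $\gamma_nD_j$ shrink to a ray in $L$. The image of $T$ is the line containing this ray.
\item There are reduced expressions $\gamma_n=\gamma h_n\gamma_n'$ with $\gamma$ fixed and $h_n\to\infty$ in some $H_i$. Then $T(D_j)\subset\gamma\ol{C_i}$, so the image of $T$ lies in $\gamma V_i$.
\end{itemize}
In both cases $T(D_j)\subset L$. Dually, $T^*(D_k^*)\subset L^*$ for some $k$. Since $T^*\ne0$, it follows that $Tv\ne0$ for $v\in O$. Also $Tv$ is nonnegative on $L^*$. This forces $Tv$ to lie in the ray in the first case, and in $\gamma\ol{C_i}$ in the second. This proves Claim 2.

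By Claim 2, every orbit in $K\cap O$ has a shortest vector. The unit vectors of $K$ which are shortest in their orbits form a compact set, and this set lies in $O$ by Claim 1. So $\Gamma$ acts cocompactly on $\P(K\cap O)$.

Let $B\subset O$ be a compact neighborhood of that compact set, and let $C$ be the interior of the convex cone generated by $\Gamma B$. By Claim 2, $\ell_0$ is positive on the projective closure of $\Gamma B$, so $C$ is properly convex. We have $K\cap O\subset C\subset O$, and orbits in $\P(C)$ accumulate only in $\P(K)$. Hence the core of $C$ is a closed invariant subset of $K\cap O$. It contains $C_1$, so the action is convex cocompact.
\end{proof}

\subsection{Cyclic factors}

Let $\mc D$ be the set of $x\in\R^d$ with $\sum x_i=0$ and $x_1>x_i>x_d$ for all $1<i<d$. Write $e^x=\diag(e^{x_1},\dots,e^{x_d})$.

\begin{lem}\label{lem:ties}
Suppose that the $j$th and $(j+1)$st largest eigenvalues of $\tau(e^x)$ are distinct for every $x\in\mc D$. Then $\tau$ is some $\tau_{a,b}$, and $j\in\{1,q-1\}$.
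\end{lem}

\begin{proof}
View the weights of $\tau$ as vectors in $\Z^d$ with a common coordinate sum. Call the indices $1<i<d$ \emph{middle}, and call a weight \emph{flat} if its middle coordinates are all equal. Since $\mc D$ is connected, the top $j$ weights form a set $\mc S$ which does not depend on $x\in\mc D$. Both $\mc S$ and its complement are invariant under permutations of the middle coordinates.

Suppose $\mu\in\mc S$ and $\nu=\mu-e_1+e_i\notin\mc S$, with $i$ middle. Up to a constant vector, the indicator of the complement of $\{m,d\}$ lies in $\ol{\mc D}$ for each middle $m$. Evaluating on it and permuting coordinates gives $\nu_{m'}\ge\mu_m$ for all middle $m,m'$. Hence $\mu$ or $\nu$ is flat. The same conclusion holds for $\nu=\mu-e_i+e_d$, using the indicator of $\{1,m\}$.

Suppose $\mc S$ contains a non-flat weight, and choose one, $\mu$, with $\mu_1-\mu_d$ minimal. If $\mu_1>\mu_d$, then each middle $i$ has $\mu_i<\mu_1$ or $\mu_i>\mu_d$. Accordingly, $\mu-e_1+e_i$ or $\mu-e_i+e_d$ is a weight. There are at least three middle indices, so at most one of them gives a flat weight. By the previous paragraph the other weights lie in $\mc S$, which contradicts minimality. So $\mu_1\le\mu_d$.

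Symmetrically, if the complement of $\mc S$ contains a non-flat weight, it contains a weight $\nu$ with $\nu_1\ge\nu_d$. These two conclusions cannot both hold, because $(1,0,\dots,0,-1)\in\mc D$.

So either $\mc S$ or its complement consists of flat weights. In the first case the highest weight $\lambda$ is flat, so $\tau$ is some $\tau_{a,b}$. For strictly decreasing $x$, the next weight is $\lambda-e_1+e_2$ or $\lambda-e_{d-1}+e_d$. This is not flat, so $j=1$. The second case is symmetric, and gives $j=q-1$.
\end{proof}

\begin{lem}\label{lem:cyclic}
If the $j$th and $(j+1)$st largest eigenvalues of $\tau(e^x)$ agree, then $j$ is reversible for every nontrivial subgroup of $\langle e^x\rangle$.
\end{lem}

\begin{proof}
Perturb the image of the generator among positive diagonal matrices, so that these two eigenvalues still agree and differ from all the others. Call the result $\sigma_n^+$. Obtain $\sigma_n^-$ by composing with the rotation through $\pi/n$ in the corresponding plane, and let $\gamma_n$ be the $n$th power of the generator. Then $R$ is the projection onto the top eigenspace in $\wedge^jW$.
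\end{proof}

\subsection{Two triangles and a cone}\label{sec:triple}

Now let $\tau=\tau_{a,b}$ with $a\ge2$, and set $k=\lfloor a/2\rfloor$. Let $E=\Sym^2\R^2$, and let $E_+\subset E$ be the cone of positive definite elements. Let $\Pi$ be the $\SL(2,\R)$-equivariant projection of $\Sym^aE$ onto its summand $\Sym^{2a}\R^2$. The source of instability is that $\Pi$ does not respect positivity of products.

\begin{lem}\label{lem:negative}
There are independent $x,y\in E_+$ and independent $\ell,\ell'\in E_+^*$ such that
\[
\langle\ell^{a-k}\ell'^k,\ \Pi(x^{a-1}y)\rangle<0.
\]
\end{lem}

\begin{proof}
The condition is open, so it is enough to check it at points of the closed cones. Let $u,v$ be a basis of $\R^2$, and take $x=u^2$, $y=v^2$, $\ell=(u^*+v^*)^2$ and $\ell'=(u^*-v^*)^2$. By Schur's lemma, the pairing is a fixed multiple of the pairing of the two products as binary forms of degree $2a$. This multiple is positive, as one sees on highest weight vectors. So the pairing has the sign of the coefficient of $s^2$ in $(1+s)^{2(a-k)}(1-s)^{2k}$. This coefficient is $-2k$ if $a$ is even, and $1-2k$ if $a$ is odd.
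\end{proof}

Let $U=E\oplus\R e$ and $C_U=E_+\oplus\R_{>0}e$. Choose an injective map $A:\R^3\to U$ with all $Ae_i\in C_U$, such that $Ae_1$ and $Ae_2$ have $E$-components $x$ and $y$. Choose a surjective map $B:U\to\R^3$ whose coordinates lie in $C_U^*$, the first two restricting to $\ell$ and $\ell'$ on $E$.

Let $A'$ be a left inverse of $A$ and $B'$ a right inverse of $B$. Fix $c\in C_U$ and $\psi\in C_U^*$. Write $\mathbf 1=(1,1,1)$ and $\theta(v)=v_1+v_2+v_3$. For large $t$, define maps to and from $U\oplus\R$ by
\begin{align*}
\iota_1v&=(Av,\ \psi(Av)),&\pi_1(w,s)&=A'w+t(\psi(w)-s)\mathbf 1,\\
\iota_2w&=(w,\ 0),&\pi_2(w,s)&=w,\\
\iota_3v&=(B'v+t\theta(v)c,\ -t\theta(v)),&\pi_3(w,s)&=Bw+sBc.
\end{align*}
Identify $V$ with $U\oplus\R\oplus\R^{d-5}$, and let each $\pi_i$ vanish on the last summand. Each $\pi_i\iota_i$ is the identity, so $V$ is the direct sum of $V_i=\operatorname{im}\iota_i$ and $V_i'=\ker\pi_i$. Set $C_1=\iota_1(\R^3_{>0})$, $C_2=\iota_2(C_U)$ and $C_3=\iota_3(\R^3_{>0})$.

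For $i\ne j$, the map $\pi_i\iota_j$ sends the nonzero points of the closed cone into the open cone. This is immediate for $\pi_2\iota_1=A$, for $\pi_3\iota_2=B$, and for $\pi_3\iota_1$. For the other three pairs it holds for the leading term in $t$. The coordinate $s$ is positive, zero and negative on the three closed cones, so they meet only at $0$. Evaluating at the vector with $w=0$ and $s=1$ separates the dual cones in the same way.

Let $H_1$ and $H_3$ be lattices in the positive diagonal subgroups of $\SL(V_1)$ and $\SL(V_3)$, each containing the element $h_i=\diag(2,2,1/4)$. Let $H_2$ be the product of a cocompact surface group in $\SL(2,\R)$, acting on $E$, with the cyclic group generated by $h_2=2\,\mathrm{id}_E\oplus\frac18\mathrm{id}_{\R e}$. Each $H_i$ acts trivially on $V_i'$. These groups satisfy the hypotheses of Lemma~\ref{lem:combine}.

\begin{lem}\label{lem:extreme}
If $\Delta$ has finite-index subgroups of $H_1,H_2,H_3$ among the factors of a free product decomposition, then the indices $1$ and $q-1$ are reversible for $\Delta$.
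\end{lem}

\begin{proof}
Replace the $h_i$ by powers which lie in $\Delta$. The top eigenspace of $\tau(h_i)$ on $S$ is
\[
\Sym^a\operatorname{span}(\iota_ie_1,\iota_ie_2)\otimes(e_3^*\pi_i)^b\quad(i=1,3),\qquad\Sym^a(\iota_2E)\otimes(e^*\pi_2)^b\quad(i=2).
\]
These spaces lie in $W$, so the spectral projections onto them vanish on $W'$. Let $\Pi_2^0$ be the spectral projection for $i=2$, and let $\Pi_2=\Pi\circ\Pi_2^0$. Let $\Pi_1$ and $\Pi_3$ be the equivariant projections onto the lines spanned by
\[
m_1=(\iota_1e_1)^{a-1}(\iota_1e_2)\otimes(e_3^*\pi_1)^b,\qquad m_3=(\iota_3e_1)^{a-k}(\iota_3e_2)^k\otimes(e_3^*\pi_3)^b,
\]
which are weight spaces for $H_1$ and $H_3$. Each $\Pi_i$ commutes with $\tau(H_i)$.

Choose homomorphisms $\chi_i:H_i\to\R$ with $\chi_i(h_i)=1$. Deform $\tau$ on the three factors by
\[
\sigma(h)=\tau(h)\exp(\eps_i\chi_i(h)\Pi_i),\qquad h\in H_i,
\]
rescaled by a positive number to have determinant one on $W$. Leave the other factors unchanged. Take $\eps_1=\eps_3=\eps>0$ small, let $\eps_2$ range over $[0,\eps]$, and set $\gamma_n=h_3^nh_2^nh_1^n$.

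Positive multiples of $\sigma(\gamma_n)$ converge to $\Pi_3\Pi_2^0\Pi_1$ if $\eps_2=0$, and to $\Pi_3\Pi_2\Pi_1$ if $\eps_2=\eps$. Both limits are multiples of one rank-one map, which sends $m_1$ to $m_3$. The factors $e_3^*(\pi_1\iota_2e)$ and $e^*(\pi_2\iota_3e_3)$ are positive. So, up to positive constants, the two multiples are
\[
\langle\ell^{a-k}\ell'^k,\ x^{a-1}y\rangle>0\qquad\text{and}\qquad\langle\ell^{a-k}\ell'^k,\ \Pi(x^{a-1}y)\rangle<0.
\]
Thus the index $1$ is reversible. So is $q-1$, since $\wedge^{q-1}\sigma(\gamma_n^{-1})$ is the transpose of $\sigma(\gamma_n)$.
\end{proof}

\subsection{Assembling the example}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Suppose first that $\tau=\tau_{a,b}$. Passing to the dual group exchanges $a$ and $b$ and preserves convex cocompactness, so we may assume $a\ge2$. Take $H_1,H_2,H_3$ as in Section~\ref{sec:triple}.

Choose nonzero $x_1\in\partial C_1$ and $\ell_1\in\partial C_1^*$ with $\ell_1(x_1)=0$. Translate this pair by a large element of $H_2$, and call the result $(x_0,\ell_0)$. It is projectively close to $\partial C_2\times\partial C_2^*$. For $i=1,2,3$, the vector $x_0$ is positive on $\ol{C_i^*}\nz$ and lies outside $\ol{C_i}$, and the dual statements hold for $\ell_0$. If $\tau$ is not one of the $\tau_{a,b}$, we omit $H_1,H_2,H_3$ and let $(x_0,\ell_0)$ be any flag.

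For each index $j$ not covered by Lemma~\ref{lem:extreme}, Lemma~\ref{lem:ties} gives an element $g_j=e^x$, with $x\in\mc D$, to which Lemma~\ref{lem:cyclic} applies. Take two more elements $t,t'$ of the form $e^x$ with $x\in\mc D$.

Choose a round cone with $x_0$ in its boundary and with tangent functional $\ell_0$ there. Choose pairwise disjoint chords of this cone near $x_0$, one for each of the elements $g_j,t,t'$. Conjugate each element so that its extreme eigenlines are the endpoints of its chord, and its other eigenlines span the intersection of the tangent hyperplanes at these endpoints.

The resulting cyclic groups, together with the $H_i$, satisfy the hypotheses of Lemma~\ref{lem:combine}. After passing to finite-index subgroups of the factors, we get a convex cocompact group $\Delta*\langle t\rangle*\langle t'\rangle$. By Lemmas~\ref{lem:cyclic} and~\ref{lem:extreme}, every index is reversible for $\Delta$.

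Let $\Gamma$ be the kernel of the map to $\Z/(2N+1)$ which sends $t'$ to $1$ and kills the other factors. It has finite index, so it is convex cocompact. It is the free product of $2N+1$ conjugates of $\Delta$, $2N+1$ conjugates of $\langle t\rangle$, and one more cyclic group. So Proposition~\ref{prop:bruhat} applies to $\Gamma$.

Finally, $\Gamma$ is a free product of cyclic groups and of conjugates of finite-index subgroups of the $H_i$. It is therefore hyperbolic relative to the non-cyclic factors, and it is free when the $H_i$ are omitted.
\end{proof}

\begin{thebibliography}{DGK24}

\bibitem[DGK17]{DGK17}
J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Convex cocompact actions in real projective geometry}, arXiv:1704.08711.

\bibitem[DGK24]{DGK24}
J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Combination theorems in convex projective geometry}, arXiv:2407.09439.

\bibitem[GW12]{GW}
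O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012), 357--438.

\bibitem[IZ19]{IZ19}
M. Islam and A. Zimmer, \emph{A flat torus theorem for convex co-compact actions of projective linear groups}, arXiv:1907.03277.

\bibitem[IZ22]{IZ22}
M. Islam and A. Zimmer, \emph{The structure of relatively hyperbolic groups in convex real projective geometry}, arXiv:2203.16596.

\bibitem[ST95]{SMT}
L. A. B. San Martin and P. A. Tonelli, \emph{Semigroup actions on homogeneous spaces}, Semigroup Forum 50 (1995), 59--88.

\bibitem[Tso24]{Tso24}
K. Tsouvalas, \emph{Robust quasi-isometric embeddings inapproximable by Anosov representations}, arXiv:2402.09339.

\bibitem[Tso26]{Tso26}
K. Tsouvalas, \emph{Robust quasi-isometric embeddings of virtually free groups}, arXiv:2603.25098.

\bibitem[Wei20]{Wei20}
T. Weisman, \emph{Dynamical properties of convex cocompact actions in projective space}, J. Topol. 16 (2023).

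\bibitem[Wei22]{Wei22}
T. Weisman, \emph{An extended definition of Anosov representation for relatively hyperbolic groups}, arXiv:2205.07183.

\bibitem[Wei23]{Wei23}
T. Weisman, \emph{Examples of extended geometrically finite representations}, arXiv:2311.18653.

\end{thebibliography}

\end{document}
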